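\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Definition}{Definition}[section]
\newtheorem{otherth}{Theorem}
\renewcommand{\theotherth}{\Alph{otherth}}

\newcommand{\D}{\mathbb D}
\newcommand{\dbar}{\overline{\partial}}
\numberwithin{equation}{section}

\begin{document}

\title[Kernel estimates on large Bergman spaces]{A short proof of the reproducing kernel estimate for large weighted Bergman spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Arroussi--Pau estimate for the reproducing kernels of large weighted Bergman spaces, and hence of the boundedness of the Bergman projection on $L^p(\D,\omega^{p/2})$. It consists of one application of H\"ormander's theorem, for the weight $\omega$ itself, to the kernel multiplied by the conjugate of a rational function. The reproducing formula, complex interpolation and duality follow.
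\end{abstract}

\maketitle

\section{Introduction}

Write $\D$ for the open unit disk, $H(\D)$ for the analytic functions on it, and $dA=dx\,dy/\pi$. Given a positive continuous function $\omega$ on $\D$ and $1\le p\le\infty$, we denote by $L^p(\omega^{p/2})$ the space of measurable functions $f$ with
\[
\|f\|_p:=\|f\,\omega^{1/2}\|_{L^p(\D,dA)}<\infty,
\]
and by $A^p(\omega^{p/2})$ its intersection with $H(\D)$. For $p=\infty$ these symbols stand for $L^\infty(\omega^{1/2})$ and $A^\infty(\omega^{1/2})$. The spaces decrease as $p$ grows. The weights to keep in mind are
\begin{equation}\label{Exp}
\omega(z)=\exp\big(-c\,(1-|z|^2)^{-\alpha}\big),\qquad \alpha,c>0 .
\end{equation}
With the inner product $\langle f,g\rangle_\omega=\int_\D f\overline g\,\omega\,dA$, the Bergman space $A^2(\omega)$ has a reproducing kernel $K_z(\xi)=\overline{K_\xi(z)}$, and the orthogonal projection onto it is
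\[
P_\omega f(z)=\int_\D f(\xi)\,K_\xi(z)\,\omega(\xi)\,dA(\xi).
\]

The central result of Arroussi and Pau \cite[Theorem 3.1]{AP} says that the normalized kernel decays off the diagonal faster than any power of the distance, measured at the scale attached to the weight. From it they deduce that $P_\omega$ is bounded on $L^p(\omega^{p/2})$ for $1\le p\le\infty$ \cite[Theorems 4.1 and 4.2]{AP}; see also Constantin and Pel\'aez \cite{CP} for a particular exponential weight. The purpose of this note is a simpler proof of both statements (Theorems \ref{main} and \ref{proj}). One point needs care: read literally, condition (E) of \cite{AP} is satisfied by no weight. We therefore work under a weaker condition, which does hold for \eqref{Exp}; see Section \ref{prelim}.

The proof in \cite{AP} adapts that of Marzo and Ortega-Cerd\`a \cite{MO}. A duality and cut-off argument going back to Kerzman \cite{Ke} expresses the kernel through minimal solutions of $\dbar$-equations. These solutions are then estimated with respect to a second weight, built for the purpose, by a theorem of Berndtsson \cite{Be}. Later, Asserda and Hichame \cite{AH} and Hu, Lv and Schuster \cite{HLS} obtained a stronger bound, namely exponential decay in a Riemannian distance associated with $\omega$. The argument of \cite{AH}, the shortest we know, combines Kerzman's reduction, a smoothing of that distance, and the two-weight estimate of Berndtsson and Delin \cite{De}. A lower bound for the distance is still needed to pass from there to the estimate of \cite{AP}. Delin's method also underlies the recent work \cite{HWZ} on the ball, while Christ \cite{Ch} and Dall'Ara \cite{Da} use Agmon estimates for Fock spaces.

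Our proof of the kernel estimate has no cut-off function, no second weight and no auxiliary distance. If $h$ is bounded, analytic and vanishes at $z$, then $\overline hK_z$ is orthogonal to $A^2(\omega)$, so it is already the minimal solution of a $\dbar$-equation. H\"ormander's theorem thus bounds $hK_z$ in terms of $h'K_z$, and it is enough to take for $h$ a power of a M\"obius map. The orthogonality is classical in the theory of Hankel operators (see Axler \cite{Ax}), and Lin and Rochberg \cite{LR} used H\"ormander's theorem to bound such operators for exponential type weights. Extracting moment bounds from a Poincar\'e type inequality is a familiar device in probability \cite{AS}. We have not seen these ideas combined to estimate the kernel. The route to the reproducing formula (Theorem \ref{RF}) is shortened as well, since the associated weights of \cite[Section 4.1]{AP} are not needed.

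We write $a\lesssim b$ when $a\le Cb$ with $C$ depending only on the weight and on fixed exponents, and $a\asymp b$ when also $b\lesssim a$. Inside a norm, $\zeta$ denotes the variable of integration.

\section{Preliminaries}\label{prelim}

Following \cite{AP}, we write $\omega\in\mathcal L^*$ when $\omega=e^{-2\varphi}$ with $\varphi\in C^2(\D)$ and $\Delta\varphi\asymp\tau^{-2}$, where $\tau$ is a positive function such that, for some $c_1,c_2>0$ and all $z,\zeta\in\D$,
\begin{itemize}
\item[(A)] $\tau(z)\le c_1(1-|z|)$;
\item[(B)] $|\tau(z)-\tau(\zeta)|\le c_2|z-\zeta|$.
\end{itemize}
The class $\mathcal E$ of \cite{AP} is defined by one more requirement:
\begin{itemize}
\item[(E)] to every $m\ge1$ correspond $b_m>0$ and $t_m\in(0,1/m)$ with $\tau(\zeta)\le\tau(z)+t_m|\zeta-z|$ whenever $|\zeta-z|>b_m\tau(z)$.
\end{itemize}
This cannot hold on the whole disk. Indeed, fixing $\zeta$ and letting $|z|\to1$, we get from (A) and (E) that $\tau(\zeta)\le2/m$ for every $m$. What is true for the weights \eqref{Exp} is that (E) holds for $z,\zeta$ outside a compact set depending on $m$. We ask for no more than that.

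\begin{Definition}
The class $\mathcal E_0$ consists of those $\omega\in\mathcal L^*$ for which
\begin{itemize}
\item[(E$_0$)] for every $\varepsilon>0$ there are $b>0$ and $0<r<1$ such that
\[
\tau(\zeta)\le\varepsilon|\zeta-z|\quad\text{whenever }\ |z|,|\zeta|>r\ \text{ and }\ |\zeta-z|>b\,\tau(z).
\]
\end{itemize}
\end{Definition}

Condition (E), even if assumed only outside a compact set depending on $m$, implies (E$_0$): take $m\ge\max(1,2/\varepsilon)$ and $b=\max(m,b_m)$. In particular, (E$_0$) holds if the Lipschitz constant of $\tau$ on $\{r<|z|<1\}$ tends to $0$ as $r\to1$, which is the hypothesis of \cite{HLS}. This is the case when $\tau$ is radial and its radial derivative tends to $0$ at the boundary. For \eqref{Exp} we have $\Delta\varphi(z)=2c\alpha(1+\alpha|z|^2)(1-|z|^2)^{-2-\alpha}$, so these weights belong to $\mathcal E_0$, with $\tau(z)=(1-|z|^2)^{1+\alpha/2}$.

Put $\delta=1/(2\max(c_1,c_2))$ and $D_z=\{\zeta:|\zeta-z|<\delta\tau(z)\}$. By (A) and (B), $\overline{D_z}\subset\D$ and $\tau\asymp\tau(z)$ on $D_z$. The next lemma is standard (compare \cite[Lemma 2.2]{PP}); we include its proof.

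\begin{lemma}\label{local}
Let $\omega\in\mathcal L^*$ and $z\in\D$. There is an analytic function $F_z$ on $D_z$ with $|F_z|\,\omega^{1/2}\asymp1$ there. Moreover, for $f\in A^2(\omega)$,
\begin{equation}\label{eval}
|f(z)|\,\omega(z)^{1/2}\lesssim\frac{\|f\|_2}{\tau(z)},\qquad\text{that is,}\qquad \|K_z\|_2\,\omega(z)^{1/2}\lesssim\frac1{\tau(z)}.
\end{equation}
\end{lemma}

\begin{proof}
Choose $L$, independent of $z$, with $0<\Delta\varphi\le4L\tau(z)^{-2}$ on $D_z$. Let $v$ be the harmonic function on $D_z$ with the same boundary values as $\varphi$. Both $\varphi-v$ and $v-\varphi+L|\zeta-z|^2/\tau(z)^2$ are subharmonic, so $0\le v-\varphi\le L\delta^2$ by the maximum principle. Take $F_z$ analytic with $|F_z|=e^v$. The sub-mean value inequality for $|f/F_z|^2$ on $D_z$ gives \eqref{eval}.
\end{proof}

The only $\dbar$-estimate we use is the basic one \cite[Lemma 4.4.1]{Ho}.

\begin{otherth}[H\"ormander]\label{Hor}
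Let $\omega=e^{-2\varphi}$, with $\varphi\in C^2(\D)$ and $\Delta\varphi>0$. If $g$ and $(\Delta\varphi)^{-1/2}g$ lie in $L^2(\omega)$, then the equation $\dbar u=g$ has a distributional solution with $\|u\|_2\le2\,\|(\Delta\varphi)^{-1/2}g\|_2$.
\end{otherth}

For $\omega\in\mathcal L^*$ the function $\tau$ is bounded. Hence the theorem applies to every $g\in L^2(\omega)$ and gives $\|u\|_2\le C_0\|\tau g\|_2$, with a constant $C_0$ that we now fix.

\section{Estimates for reproducing kernels}

This section contains the main estimate and its integrated form.

\begin{theorem}\label{main}
Let $\omega\in\mathcal E_0$ and $M\ge0$. Then, for all $z,\xi\in\D$,
\[
|K_z(\xi)|\lesssim\frac{\omega(z)^{-1/2}\,\omega(\xi)^{-1/2}}{\tau(z)\,\tau(\xi)}
\left(\frac{\min(\tau(z),\tau(\xi))}{|z-\xi|}\right)^M .
\]
\end{theorem}

The proof rests on the following inequality.

\begin{lemma}\label{key}
Let $\omega\in\mathcal L^*$ and $z\in\D$. If $h$ is analytic in a neighbourhood of $\overline\D$ and $h(z)=0$, then
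\[
\|hK_z\|_2\le C_0\,\|\tau h'K_z\|_2 .
\]
\end{lemma}

\begin{proof}
For $f\in A^2(\omega)$ we have $\langle f,\overline hK_z\rangle_\omega=\langle hf,K_z\rangle_\omega=h(z)f(z)=0$. Also, $\overline hK_z$ solves $\dbar u=\overline{h'}K_z$, and any other solution in $L^2(\omega)$ differs from it by an element of $A^2(\omega)$. So $\overline hK_z$ is the solution of least norm, and Theorem \ref{Hor} gives the result.
\end{proof}

The natural choice is $h=(\zeta-z)^n$. By (E$_0$), $\tau|h'|$ is then much smaller than $|h|$, except close to $z$ and on a compact subset of $\D$. We dispose of the compact set by giving $h$ a pole just outside the disk.

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
We show that, for every integer $n\ge0$,
\begin{equation}\label{moment}
\|(\zeta-z)^nK_z\|_2\lesssim\tau(z)^n\,\|K_z\|_2,\qquad z\in\D.
\end{equation}
We may assume $n\ge1$. Take $b$ and $r$ from (E$_0$) with $\varepsilon=1/(4nC_0)$, and fix $\eta>0$ so small that $c_1\eta\le\varepsilon(1-r-\eta)$. For $|z|\le1-\eta$ the estimate \eqref{moment} is trivial, because $\tau$ is bounded below there. So let $|z|>1-\eta>r$, and put
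\[
a=(1+\eta)\frac z{|z|},\qquad h(\zeta)=\left(\frac{\zeta-z}{\zeta-a}\right)^n .
\]
Then $|z-a|\le2\eta$, and $\max(\eta,1-|\zeta|)\le|\zeta-a|\le3$ for $\zeta\in\D$. Differentiating,
\[
\tau(\zeta)|h'(\zeta)|\le2n\,Q(\zeta)\,|h(\zeta)|,\qquad\text{where}\quad Q(\zeta)=\frac{\eta\,\tau(\zeta)}{|\zeta-a|\,|\zeta-z|},\quad \zeta\neq z.
\]

\noindent$\bullet$ Suppose $|\zeta-z|>b\,\tau(z)$. If $|\zeta|>r$, then $Q(\zeta)\le\tau(\zeta)/|\zeta-z|\le\varepsilon$ by (E$_0$). If $|\zeta|\le r$, then $Q(\zeta)\le c_1\eta/(1-r-\eta)\le\varepsilon$ by (A). In both cases $C_0\tau(\zeta)|h'(\zeta)|\le\frac12|h(\zeta)|$.

\noindent$\bullet$ Suppose $|\zeta-z|\le b\,\tau(z)$. Then $\tau(\zeta)\lesssim\tau(z)$ by (B), and we have $|h'(\zeta)|\le2n\eta^{-n}|\zeta-z|^{n-1}\lesssim\tau(z)^{n-1}$.

\smallskip
Thus $C_0\tau|h'|\le\frac12|h|+C\tau(z)^n$ on all of $\D$, with $C$ independent of $z$, and Lemma \ref{key} yields
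\[
\|hK_z\|_2\le\tfrac12\|hK_z\|_2+C\tau(z)^n\|K_z\|_2 .
\]
The left side is finite since $h$ is bounded, and $|\zeta-z|^n\le3^n|h(\zeta)|$. This proves \eqref{moment}.

Now apply \eqref{eval} at the point $\xi$ to the analytic function $(\zeta-z)^nK_z$. Together with \eqref{moment} and the bound for $\|K_z\|_2$ in \eqref{eval}, this gives
\[
|z-\xi|^n\,|K_z(\xi)|\lesssim\frac{\omega(z)^{-1/2}\,\omega(\xi)^{-1/2}}{\tau(z)\,\tau(\xi)}\;\tau(z)^n .
\]
Since $|K_z(\xi)|=|K_\xi(z)|$, the last factor may be replaced by $\tau(\xi)^n$. This is the theorem for integer $M$. The general case follows from $\min(1,t^n)\le t^M$, valid for $t>0$ and $0\le M\le n$.
\end{proof}

From now on we work with the symmetric function
\[
\kappa(z,\xi)=|K_z(\xi)|\,\omega(z)^{1/2}\,\omega(\xi)^{1/2}.
\]

\begin{lemma}\label{integral}
Let $\omega\in\mathcal E_0$. Then $\kappa(z,\xi)\lesssim\tau(z)^{-2}$ for all $z,\xi\in\D$, and
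\[
\int_\D\frac{\kappa(z,\xi)}{|z-\xi|^s}\,dA(\xi)\lesssim\tau(z)^{-s},\qquad s=0,1.
\]
\end{lemma}

\begin{proof}
Use Theorem \ref{main} with $M=0$ if $\xi\in D_z$. Otherwise use it with $M=3$, noting that $\min(\tau(z),\tau(\xi))^3\le\tau(z)^2\tau(\xi)$. Either way,
\[
\kappa(z,\xi)\lesssim\frac{\tau(z)}{(\tau(z)+|z-\xi|)^3}.
\]
The first claim follows. In polar coordinates about $z$, the integral is at most a constant times $\tau(z)^{-s}\int_0^\infty t^{1-s}(1+t)^{-3}\,dt$.
\end{proof}

\section{Bounded projections and the reproducing formula}

As in \cite{AP}, the projection is now handled by Schur's test.

\begin{theorem}\label{proj}
If $\omega\in\mathcal E_0$ and $1\le p\le\infty$, then $P_\omega$ maps $L^p(\omega^{p/2})$ boundedly into $A^p(\omega^{p/2})$.
\end{theorem}

\begin{proof}
Let $f\in L^p(\omega^{p/2})$ and $G=|f|\,\omega^{1/2}$, so that $G\in L^1(\D,dA)$. By Lemma \ref{integral}, $K_\xi(z)\,\omega(\xi)^{1/2}$ is bounded for $\xi\in\D$ and $z$ in a compact set. Hence $P_\omega f$ is well defined and analytic, and
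\[
|P_\omega f(z)|\,\omega(z)^{1/2}\le\int_\D\kappa(z,\xi)\,G(\xi)\,dA(\xi).
\]
By the same lemma, $S=\sup_z\int_\D\kappa(z,\xi)\,dA(\xi)$ is finite, which settles $p=\infty$. For $p<\infty$, H\"older's inequality and the symmetry of $\kappa$ give
\[
\|P_\omega f\|_p^p\le S^{p-1}\int_\D\int_\D\kappa(z,\xi)\,G(\xi)^p\,dA(\xi)\,dA(z)\le S^p\,\|f\|_p^p .\qedhere
\]
\end{proof}

This completes the proof of the two main statements. The remaining theorems of \cite{AP} depend on the identity $P_\omega f=f$ for $f\in A^1(\omega^{1/2})$, to which we turn.

\subsection{The kernel on the diagonal}
We need the converse of \eqref{eval}. An estimate of this kind is due to Lin and Rochberg \cite{LR}. Here it follows from \eqref{moment} with $n=1$, again without changing the weight.

\begin{lemma}\label{lower}
If $\omega\in\mathcal E_0$, then $K_z(z)\,\omega(z)\gtrsim\tau(z)^{-2}$ for $z\in\D$.
\end{lemma}

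\begin{proof}
Take $\chi\in C_c^\infty(D_z)$ with $0\le\chi\le1$, $|\dbar\chi|\lesssim1/\tau(z)$, and $\chi=1$ for $|\zeta-z|\le\delta\tau(z)/2$. With $F_z$ as in Lemma \ref{local}, put $g=F_z\,\dbar\chi/(\zeta-z)$. Then $\|\chi F_z\|_2\lesssim\tau(z)$ and $\|\tau g\|_2\lesssim1$. Theorem \ref{Hor} provides $u$ with $\dbar u=g$ and $\|u\|_2\lesssim1$. The function $f=\chi F_z-(\zeta-z)u$ lies in $A^2(\omega)$, and $f(z)=F_z(z)$ because $u$ is analytic near $z$. By \eqref{moment},
\[
\omega(z)^{-1/2}\asymp|\langle f,K_z\rangle_\omega|
\le\|\chi F_z\|_2\|K_z\|_2+\|u\|_2\|(\zeta-z)K_z\|_2\lesssim\tau(z)\|K_z\|_2 .
\]
Since $K_z(z)=\|K_z\|_2^2$, the lemma follows.
\end{proof}

\subsection{The reproducing formula}
We cut $f$ off and correct the error with a weighted Cauchy integral. This is a version, without partition of unity, of the solution operator in \cite[Section 4.1]{AP}.

\begin{theorem}\label{RF}
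If $\omega\in\mathcal E_0$, then $A^2(\omega)$ is dense in $A^1(\omega^{1/2})$, and $P_\omega$ is the identity on $A^1(\omega^{1/2})$.
\end{theorem}

\begin{proof}
Let $f\in A^1(\omega^{1/2})$. Choose $\chi_j\in C_c^\infty(\D)$ with $0\le\chi_j\le1$, $|\dbar\chi_j|\lesssim j$, and $\chi_j=1$ for $|\zeta|\le1-1/j$. By (A), $\tau|\dbar\chi_j|\lesssim1$. Put $g_j=f\,\dbar\chi_j$ and
\[
f_j(z)=\int_\D\left(1-\frac{K_\zeta(z)}{K_\zeta(\zeta)}\right)\frac{g_j(\zeta)}{z-\zeta}\,dA(\zeta).
\]
The singularity at $z=\zeta$ is removable and $g_j$ has compact support, so $f_j\in H(\D)$. The Cauchy--Pompeiu formula says that
\[
\chi_j(z)f(z)=\int_\D\frac{g_j(\zeta)}{z-\zeta}\,dA(\zeta).
\]
Subtracting and using Lemma \ref{lower}, we obtain
\[
|\chi_j(z)f(z)-f_j(z)|\,\omega(z)^{1/2}\lesssim\int_\D\frac{\tau(\zeta)^2\,\kappa(\zeta,z)}{|z-\zeta|}\,|g_j(\zeta)|\,\omega(\zeta)^{1/2}\,dA(\zeta).
\]
As $\tau(\zeta)^2\kappa(\zeta,z)\lesssim1$, the right side is a bounded function of $z$ for each $j$. Thus $f_j\in A^\infty(\omega^{1/2})\subset A^2(\omega)$. Integrating in $z$ and applying Lemma \ref{integral} with $s=1$,
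\[
\|\chi_jf-f_j\|_1\lesssim\|\tau g_j\|_1\lesssim\int_{1-1/j\le|\zeta|<1}|f|\,\omega^{1/2}\,dA\longrightarrow0 .
\]
Since also $\|f-\chi_jf\|_1\to0$, we have $f_j\to f$ in $A^1(\omega^{1/2})$. By Theorem \ref{proj} we may pass to the limit in $P_\omega f_j=f_j$.
\end{proof}

\section{Complex interpolation and duality}

The deductions in this section are the usual ones, as in \cite[Sections 5 and 6]{AP}. We include them to show that nothing else is required of the weight.

\begin{theorem}
Let $\omega\in\mathcal E_0$, $1\le p_0\le p_1\le\infty$, $0<\theta<1$ and $1/p=(1-\theta)/p_0+\theta/p_1$. Then, with equivalent norms,
\[
\big[A^{p_0}(\omega^{p_0/2}),A^{p_1}(\omega^{p_1/2})\big]_\theta=A^p(\omega^{p/2}).
\]
\end{theorem}

\begin{proof}
Call the left side $X$. After multiplication by $\omega^{1/2}$, the corresponding identity for the spaces $L^p(\omega^{p/2})$ is the classical $[L^{p_0},L^{p_1}]_\theta=L^p$. Interpolating the inclusion maps shows that $X$ embeds in $A^p(\omega^{p/2})$. Interpolating $P_\omega$ shows that it maps $L^p(\omega^{p/2})$ boundedly into $X$, and by Theorem \ref{RF} it fixes every element of $A^p(\omega^{p/2})$.
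\end{proof}

Let $A_0(\omega^{1/2})$ be the subspace of $A^\infty(\omega^{1/2})$ formed by those $f$ for which $f(z)\,\omega(z)^{1/2}\to0$ as $|z|\to1$.

\begin{theorem}
Let $\omega\in\mathcal E_0$, $1\le p<\infty$ and $1/p+1/p'=1$. The pairing $\langle\cdot,\cdot\rangle_\omega$ gives, with equivalent norms,
\[
A^p(\omega^{p/2})^*=A^{p'}(\omega^{p'/2}),\qquad A_0(\omega^{1/2})^*=A^1(\omega^{1/2}).
\]
The kernels $K_z$ span a dense subspace of $A^p(\omega^{p/2})$ and of $A_0(\omega^{1/2})$.
\end{theorem}

\begin{proof}
Let $X=A^p(\omega^{p/2})$ and $q=p'$, or $X=A_0(\omega^{1/2})$ and $q=1$. Theorem \ref{main} with $M=2$ and (A) show that $K_z\in A_0(\omega^{1/2})\subset X$. Each $g\in A^q(\omega^{q/2})$ defines a functional $\Lambda=\langle\cdot,g\rangle_\omega$ on $X$ of norm at most $\|g\|_q$. This functional determines $g$, because $g(z)=\overline{\Lambda(K_z)}$ by Theorem \ref{RF}.

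Conversely, let $\Lambda\in X^*$. By the Hahn--Banach and Riesz theorems, $\Lambda(f)=\int_\D f\,\omega^{1/2}\,d\mu$. In the first case $\mu$ has a density of norm $\|\Lambda\|$ in $L^q(\D,dA)$, and in the second it is a measure of total variation $\|\Lambda\|$. Put
\[
g(z)=\overline{\Lambda(K_z)}=\int_\D K_\xi(z)\,\omega(\xi)^{1/2}\,d\overline\mu(\xi).
\]
The proof of Theorem \ref{proj}, with $d|\mu|$ in place of $G\,dA$, shows that $g$ is analytic and that the majorant $\int_\D\kappa(\cdot,\xi)\,d|\mu|(\xi)$ of $|g|\,\omega^{1/2}$ has norm at most $S\|\Lambda\|$ in $L^q(\D,dA)$. So $\|g\|_q\le S\|\Lambda\|$, and Fubini's theorem applies to give
\[
\langle f,g\rangle_\omega=\int_\D(P_\omega f)\,\omega^{1/2}\,d\mu=\Lambda(f),\qquad f\in X.
\]
Finally, if $\Lambda$ annihilates every $K_z$, then $g=0$ and so $\Lambda=0$.
\end{proof}

\section{Concluding remarks}

The moment estimate \eqref{moment} uses only the lower bound $\Delta\varphi\gtrsim\tau^{-2}$; the upper bound enters solely through Lemma \ref{local}. Condition (E$_0$) is used once, in the proof of \eqref{moment}. We have not recovered the exponential decay of \cite{AH,HLS}, which none of the results of \cite{AP} requires.

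\end{document}
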